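\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vf}{\vc{f}}
\newcommand{\vJ}{\vc{J}}
\newcommand{\vQ}{\vc{Q}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
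\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PS}{\mathtt{L}^1_{+,s_0}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_{\Omega} #1 \dx\dt}

\begin{document}

\title{On ``wild'' initial data and global existence\\ for the complete Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler system of gas dynamics in a bounded domain. We show that the initial data generating infinitely many admissible weak solutions form a dense set of the first category in the natural $L^1$-topology. A dense set of data generates infinitely many global solutions, while a generic datum generates no solution with integrable energy flux. Nevertheless, every finite energy datum admits a global weak solution that conserves the total energy and satisfies the local entropy inequality. This solution is unique up to a time $T^*\in[0,\infty]$. After $T^*$ it has infinitely many continuations satisfying the local energy equation.
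\end{abstract}

\section{Introduction}

Let $\Omega\subset R^N$, $N\ge2$, be a bounded domain with $C^\infty$ boundary. An inviscid gas filling $\Omega$ is described by its density $\vr$, momentum $\vm=\vr\vu$ and total energy $E$. They obey the \emph{complete Euler system}
\begin{equation}\label{E1}
\begin{split}
\partial_t\vr+\Div\vm&=0,\\
\partial_t\vm+\Div(\vm\otimes\vu)+\Grad p&=0,\\
\partial_tE+\Div\big[(E+p)\vu\big]&=0,
\end{split}
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{E2}
\vu\cdot\vn|_{\partial\Omega}=0,\qquad [\vr,\vm,E](0,\cdot)=[\vr_0,\vm_0,E_0].
\end{equation}

\subsection{Thermodynamics}

The gas is perfect: $p=\vr\vt$ and $e=c_v\vt$, where $c_v>0$ is arbitrary. With $\gamma=1+1/c_v$, the pressure and the entropy are
\[
p=\frac1{c_v}\Big(E-\frac12\frac{|\vm|^2}{\vr}\Big),\qquad s=c_v\log\frac{p}{\vr^\gamma},\qquad S=\vr s.
\]
The Second law is imposed in the form
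\begin{equation}\label{E3}
\partial_tS+\Div(S\vu)\ge0.
\end{equation}
Following \cite{FKM}, we fix $s_0\in R$ and use the phase space defined by $s\ge s_0$:
\[
\PS=\Big\{[\vr,\vm,E]\in L^1(\Omega;R^{N+2})\ \Big|\ \vr\ge0,\ \ \vm=0\text{ where }\vr=0,\ \ p\ge e^{s_0/c_v}\vr^\gamma\Big\}.
\]
Where $\vr=0$ we set $\vu=0$, $S=0$ and $|\vm|^2/\vr=0$. The set $\PS$ is convex and closed in $L^1$, so it is a complete metric space.

\subsection{Weak solutions and wild data}

Write $U=[\vr,\vm,S]$ and $F=[\vm,\ \vm\otimes\vu+p\I,\ S\vu]$. Both are integrable when $[\vr,\vm,E]\in\PS$. The energy flux need not be, and this leads to two notions of solution.

\begin{definition}\label{D1}
Let $0<T\le\infty$. A trio $[\vr,\vm,E]\in L^\infty(0,T;L^1)$ with values in $\PS$ is a \emph{finite energy solution} if
\begin{itemize}
\item $\intO{E(t)}=\intO{E_0}$ for a.a. $t\in(0,T)$;
\item the mass equation, the momentum equation and \eqref{E3} hold weakly, that is,
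\begin{equation}\label{E4}
\intQ{\big[U\cdot\partial_t\Xi+F:\Grad\Xi\big]}+\intO{U_0\cdot\Xi(0)}\le0
\end{equation}
for all $\Xi=[\phi,\bfpsi,\chi]\in C^1_c([0,T)\times\Ov\Omega;R^{N+2})$ with $\bfpsi\cdot\vn|_{\partial\Omega}=0$ and $\chi\ge0$.
\end{itemize}
It is an \emph{admissible weak solution} if, in addition, $(E+p)\vu\in L^1((0,\tau)\times\Omega)$ for all $\tau<T$, and
\begin{equation}\label{E5}
\intQ{\big[E\partial_t\varphi+(E+p)\vu\cdot\Grad\varphi\big]}+\intO{E_0\varphi(0)}=0
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\Ov\Omega)$. An initial datum is \emph{wild} if it generates infinitely many admissible weak solutions on some time interval.
\end{definition}

Wild data were discovered by De Lellis and Sz\'ekelyhidi \cite{DS}. They are dense for the incompressible Euler system, see Sz\'ekelyhidi and Wiedemann \cite{SW}. For \eqref{E1}, Feireisl, Klingenberg and Markfelder \cite{FKM} proved that the wild data \emph{obtained from a particular splitting ansatz} are nowhere dense in $\PS$. Without the ansatz, Chiodaroli and Feireisl \cite{CF} showed that wild data are $L^q$-dense on the two-dimensional torus. Their solutions live on a short interval that depends on the datum. Density with solutions on arbitrarily long intervals is known for the \emph{isentropic} system on the torus. It was proved by Chen, Vasseur and Yu \cite{CVY} with the total energy inequality, and by Boutros and Markfelder \cite{BM}, for $\gamma\le1+2/N$, with the local one.

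For general data, existence in the compressible case has so far been available only for measure-valued solutions, see \cite{BF,BFH,FLY}. Very recently, Demmel and Wiedemann \cite{DW} constructed weak solutions of the \emph{incompressible} system on the torus, for all $L^2$ data, whose energy does not exceed the initial one. They leave open both physical boundaries and the local energy balance.

\subsection{Main results}

The first result determines the size of the set of all wild data.

\begin{theorem}\label{T1}
Let $N\ge2$, $c_v>0$ and $s_0\in R$.
\begin{itemize}
\item[(i)] The data that generate an admissible weak solution on some time interval form a set of the first category in $\PS$. In particular, so do the wild data.
\item[(ii)] The wild data are dense in $\PS$. More precisely, each datum in a dense set generates infinitely many admissible weak solutions on $(0,\infty)$. These solutions are pairwise different on every interval $(0,\tau)$, and $\vr,1/\vr,\vt,1/\vt,\vu$ are bounded on $(0,\tau)\times\Omega$ for every finite $\tau$.
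\end{itemize}
\end{theorem}

Thus the main theorem of \cite{FKM} holds with no ansatz once ``nowhere dense'' is replaced by ``of the first category'', and this replacement is necessary. The renormalized entropy inequality of \cite[Definition 2.1]{FKM} implies \eqref{E3} and $s\ge s_0$, so (i) covers the solutions considered there. Generic failure of higher integrability for incompressible flows in the whole space was shown by Lindberg \cite{Lin}.

By (i), admissible weak solutions do not exist for all data in $\PS$. Finite energy solutions do.

\begin{theorem}\label{T2}
Let $[\vr_0,\vm_0,E_0]\in\PS$, with $\vr_0\not\equiv0$ and $E_0=0$ where $\vr_0=0$. There is $T^*\in[0,\infty]$ such that the following holds.
\begin{itemize}
\item[(i)] There exists a finite energy solution on $(0,\infty)$. Every such solution attains its initial datum strongly in $L^1(\Omega)$, as an essential limit.
\item[(ii)] All finite energy solutions coincide on $(0,T^*)$, and \eqref{E3} is an equality there. The energy equation \eqref{E5} holds for every $\varphi\in C^1_c((0,T^*)\times\Ov\Omega)$ on whose support $\vu$ is bounded.
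\item[(iii)] If $T^*<\infty$, there are infinitely many finite energy solutions on $(0,\infty)$, pairwise different on every interval $(T^*,T^*+\tau)$. For each of them, $\vr,1/\vr,\vt,1/\vt,\vu$ are bounded on compact subsets of $(T^*,\infty)\times\Ov\Omega$, and \eqref{E5} holds for all $\varphi\in C^1_c((T^*,\infty)\times\Ov\Omega)$.
\end{itemize}
\end{theorem}

\begin{corollary}
If a finite energy solution produces entropy before time $T$, for instance through a shock, then its initial datum generates infinitely many finite energy solutions on $(0,T)$.
\end{corollary}

\begin{proof}
For data as in Theorem \ref{T2}, part (ii) forces $T^*<T$, and (iii) applies. If the vacuum carries initial energy, the dissipative solution of Lemma \ref{L5} has an energy gap from the start. Proposition \ref{P1} then holds with $T^*=0$, and the proof of (iii) applies unchanged.
\end{proof}

\begin{remark}
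Three things are not proved here. For bounded or smooth data, we do not know whether the energy flux can be kept integrable up to and across $T^*$, so existence of \emph{admissible} weak solutions for all such data remains open. The solutions we construct satisfy \eqref{E3} and $s\ge s_0$, but we do not claim the renormalized entropy inequality. Finally, density is shown in the topology of \cite{FKM}, not in the finer $L^q$-topology of \cite{CF}.
\end{remark}

The proofs proceed as follows.
\begin{itemize}
\item In Section \ref{S2} we introduce a convex class of dissipative solutions. Up to the time $T^*$ it has a single element. After $T^*$ it contains an element whose energy lies strictly below the initial one.
\item In Section \ref{S3} we use weak--strong stability to prove Theorem \ref{T1}(i).
\item In Section \ref{S4} we spend the energy gap to make the dissipative solution smooth up to the boundary.
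\item In Section \ref{S5} we apply convex integration. The pressure is kept fixed, while density, entropy, velocity and energy all oscillate. The whole convex hull of the constitutive set is attained in this way, which is why $\gamma$ is unrestricted.
\item In Section \ref{S6} we derive the energy equation before $T^*$ by convex duality.
\end{itemize}

Several ideas come from earlier work. Dissipative solutions serve as subsolutions in \cite{SW,CVY,BM}, and they are restarted in \cite{BFH,FLY}. The scheme of restarting, averaging and mollifying at a time-dependent scale is that of \cite{DW}, who also note that a positive energy deficit is equivalent to non-uniqueness in their setting. The energy flux is treated as an unknown of convex integration in \cite{GK,Mar,BM}. Section \ref{S6} is inspired by the dual formulations of Brenier \cite{Bre} and Vorotnikov \cite{Vor}.

\section{Dissipative solutions}\label{S2}

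Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. We fix $d_0>0$ and extend the outer normal to a field $\vn\in C^\infty_c(R^N;R^N)$ with $|\vn|\le1$ and $\vn=-\Grad d$ on $\{|d|\le d_0\}$.

\subsection{Definitions}

On $\mathcal O=\{U\mid\vr>0,\ S\ge s_0\vr\}\cup\{0\}$ we define
\[
P(U)=\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big),\qquad H(U)=\frac12\frac{|\vm|^2}{\vr}+c_vP(U),\qquad \HH(U)=\intO{H(U)}.
\]
Here $P(0)=H(0)=0$, and $P=H=\infty$ outside $\mathcal O$. Both $P$ and $H$ are convex and lower semicontinuous, and $H$ is strictly convex on $\mathcal O$. Since $s\ge s_0$,
\begin{equation}\label{B1}
\vr(1+s^2)\le c\,P(U)^{1/\gamma}.
\end{equation}

A \emph{state} is a vector $z=[U,\vJ,\K,p]$, where $\vJ\in R^N$, $\K$ is a symmetric matrix and $p\in R$. Its energy and flux are the linear functions
\[
E(z)=\tfrac12\tr\K+c_vp,\qquad F(z)=[\vm,\ \K+p\I,\ \vJ].
\]
The \emph{pure} states are $z(U)=[U,\,S\vu,\,\vm\otimes\vu,\,P(U)]$ with $U\in\mathcal O$. We often identify $U$ with $z(U)$. Let $\CC$ be the closed convex hull of the pure states.

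\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] A state remains in $\CC$ if $\K$ or $p$ is increased.
\item[(b)] If $z\in\CC$, then $\K\ge\vm\otimes\vm/\vr$, $p\ge P(U)$ and $E(z)\ge H(U)$. The last inequality is strict unless $z$ is pure. Moreover, $|U|^q+|\vJ|^q\le c(1+E(z))$, where $q=2\gamma/(\gamma+1)>1$.
\item[(c)] For $\lambda>0$, a matrix $\B$ and a vector $\vc b$, the set $\CC$ is invariant under the linear map
\[
z\mapsto\lambda\big[\vr,\ \B\vm+\vr\vc b,\ S,\ \B\vJ+S\vc b,\ \B\K\B^T+\B\vm\otimes\vc b+\vc b\otimes\B\vm+\vr\vc b\otimes\vc b,\ \lambda^{\gamma-1}p\big].
\]
\item[(d)] Let $\vr>0$ and $S>s_0\vr$. There is $c$, locally uniform in $(\vr,S)$, such that $z\in\inte\CC$ whenever $p\ge c$ and $\K\ge c(1+|\vm|^2+|\vJ|^2)\I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\vr\to0$ in pure states, first with $s=s_0$ and $\vu=\vv/\sqrt\vr$, then with $\vu=0$ and $P$ fixed. This shows that $\CC$ contains the rays spanned by $[0,0,\vv\otimes\vv,0]$ and $[0,0,0,1]$. A closed convex set is invariant under translation along any ray it contains.

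(b) By \eqref{B1}, pure states satisfy
\[
p\ge P(U),\qquad\K\ge\frac{\vm\otimes\vm}{\vr},\qquad|\vJ-S\vv|\le c\Big(p^{1/\gamma}\big(\tr\K-2\vm\cdot\vv+\vr|\vv|^2\big)\Big)^{1/2}\ \text{ for all }\vv.
\]
These conditions define a closed convex set, so they hold on $\CC$. Take $\vv=\vu$ for the case of equality, and $\vv=0$ for the bound on $\vJ$.

(c) The map sends the pure state with parameters $(\vr,\vu,s)$ to the one with parameters $(\lambda\vr,\B\vu+\vc b,s)$.

(d) Take $\eta>0$ with $S/\vr-\eta>s_0$. Consider the two pure states with density $\vr$, entropies $S/\vr\pm\eta$ and velocities $\vm/\vr\pm(\vJ-S\vm/\vr)/(\eta\vr)$. Their mean has the prescribed $U$ and $\vJ$, so (a) gives $z\in\CC$ for large $c$. After doubling $c$, the same applies to all nearby states.
\end{proof}

Let $\mathcal Z_T$ be the set of Radon measures $z$ on $[0,T]\times\Ov\Omega$ such that $\int\varphi\D z\in\CC$ for every continuous, compactly supported $\varphi\ge0$ with $\intQ{\varphi}\le1$. This set is convex and weakly-$*$ closed. By Lemma \ref{L1} and differentiation of measures, $z\in\mathcal Z_T$ means the following: the absolutely continuous part of $z$ takes values in $\CC$, and only $\K$ and $p$ have singular parts, which are non-negative. We write integrals against $z$ as if $z$ were a function.

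\begin{definition}\label{D2}
Let $\HH(U_0)\le\EE_0<\infty$. We call $z\in\mathcal Z_T$ a \emph{dissipative solution} with data $[U_0,\EE_0]$ if
\begin{itemize}
\item the time marginal of $E(z)$ is $\EE(t)\dt$, with $\EE(t)\le\EE_0$ for a.a. $t$;
\item for all $\Xi=[\phi,\bfpsi,\chi]\in C^1_c([0,T)\times\Ov\Omega)$ with $\bfpsi\cdot\vn|_{\partial\Omega}\le0$ and $\chi\ge0$,
\begin{equation}\label{B2}
\LL(z,\Xi):=\int_0^T\!\!\int_{\Ov\Omega}\big[U\cdot\partial_t\Xi+F(z):\Grad\Xi\big]\dx\dt+\intO{U_0\cdot\Xi(0)}\le0.
\end{equation}
\end{itemize}
\end{definition}

Dissipative solutions with given data form a convex, weakly-$*$ closed set. The one-sided condition on $\bfpsi$ says that the wall can push the gas but cannot pull it. Indeed, by the Riesz theorem there are non-negative Radon measures $\pi$ on $[0,T)\times\partial\Omega$ and $\sigma$ on $[0,T)\times\Ov\Omega$ such that
\begin{equation}\label{B3}
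\LL(z,\Xi)=\int\bfpsi\cdot\vn\D\pi-\int\chi\D\sigma\qquad\text{for all }\Xi\in C^1_c([0,T)\times\Ov\Omega).
\end{equation}

\begin{lemma}\label{L2}
Every finite energy solution is a dissipative solution with $\EE_0=\intO{E_0}$.
\end{lemma}

\begin{proof}
Its states are pure or, in a vacuum, of the form $[0,0,0,p]\in\CC$. Let $\bfpsi\cdot\vn\le0$ on $\partial\Omega$, and extend $h=-\bfpsi\cdot\vn\ge0$ constantly along the normals. Let $\kappa$ be a non-increasing cut-off function on $[0,\infty)$ with $\kappa(0)=1$. Then $\bfpsi+h\kappa(d/\ep)\vn$ is tangent to the boundary. As $F$ is integrable,
\[
\LL(z,[0,\bfpsi,0])=-\intQ{\frac h\ep\,|\kappa'(d/\ep)|\,(\K+p\I):\vn\otimes\vn}+o(1)\le o(1)\quad\text{as }\ep\to0.\qedhere
\]
\end{proof}

For $\Xi\in C^1_c(\Omega)$ with $\chi\ge0$, a dissipative solution satisfies
\begin{equation}\label{B4}
\intO{U(t)\cdot\Xi}\ge\intO{U_0\cdot\Xi}-c(\Xi)(1+\EE_0)\,t\qquad\text{for a.a. }t.
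\end{equation}
We will use this through the following consequence of strict convexity.

\begin{lemma}\label{L3}
Suppose that $\limsup\HH(U_n)\le\HH(U_0)<\infty$, and that $\liminf\intO{(U_n-U_0)\cdot\Xi}\ge0$ for all $\Xi$ as in \eqref{B4}. Then $[U_n,H(U_n)]\to[U_0,H(U_0)]$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
The sequence is bounded in $L^q$. Any weak limit point has the form $[\vr_0,\vm_0,S]$ with $S\ge S_0$, and its energy is at most $\HH(U_0)$. Since $H$ is strictly increasing in $S$, it equals $U_0$. By lower semicontinuity, the non-negative functions
\[
H(U_n)+H(U_0)-2H\big(\tfrac12(U_n+U_0)\big)
\]
tend to zero in $L^1$. By strict convexity, any subsequence has a further subsequence with $U_n\to U_0$ a.e. on $\{\vr_0>0\}$. As $H(U_0)=0$ elsewhere, $\liminf H(U_n)\ge H(U_0)$ a.e. Together with the bound on the integrals, this gives $H(U_n)\to H(U_0)$ in $L^1$. The convergence of $U_n$ follows.
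\end{proof}

\subsection{Generating a dissipative solution}

\begin{lemma}\label{L5}
If $\HH(U_0)<\infty$, there is a dissipative solution on $(0,\infty)$ with data $[U_0,\HH(U_0)]$ and $\sigma=0$.
\end{lemma}

\begin{proof}
Place $\Ov\Omega$ in a large flat torus $\mathcal T$ and extend $U_0$ by zero. Let $Y_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$. We look for $\vu(t)\in Y_n$, with flow $X$. We set $[\vr,S](t,X)\det\Grad X=[\vr_0,S_0]$ and $\vm=\vr\vu$, and require
\[
\frac{\rm d}{{\rm d}t}\int_{\mathcal T}\Big(\vr+\frac1n\Big)\vu\cdot\bfpsi\dx=\int_{\mathcal T}(\vr\vu\otimes\vu+P\I):\Grad\bfpsi\dx-\lambda\int_{\partial\Omega}(\vu\cdot\vn)_+\,\bfpsi\cdot\vn\D S_x
\]
for all $\bfpsi\in Y_n$. The initial value of the integral on the left is $\int\vm_0\cdot\bfpsi\dx$. After the change of variables $x\mapsto X(t,x)$, this is an ordinary differential equation for $(X,\vu)\in C^1\times Y_n$ with locally Lipschitz right-hand side. Taking $\bfpsi=\vu$ gives
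\[
\int_{\mathcal T}\Big[H(U)+\frac{|\vu|^2}{2n}\Big](t)\dx+\lambda\int_0^t\!\!\int_{\partial\Omega}(\vu\cdot\vn)_+^2\D S_x\dt\le\HH(U_0).
\]
Hence the solution is global, and $\vu$ is bounded in $C^1(\mathcal T)$ uniformly in $t$ and $\lambda$. For fixed $n$, it follows that $(\vu\cdot\vn)_+\to0$ in $L^1(0,n;L^\infty(\partial\Omega))$ as $\lambda\to\infty$. Along trajectories,
\[
\frac{\rm d}{{\rm d}t}\dist(X,\Omega)\le\|(\vu\cdot\vn)_+\|_{L^\infty(\partial\Omega)}+\|\Grad\vu\|_{L^\infty}\dist(X,\Omega).
\]
We may therefore choose $\lambda=\lambda_n$ so that the gas stays within distance $1/n$ of $\Omega$ for $t\le n$.

Let $z$ be a weak-$*$ limit point of the pure states $z(U_n)$. It is supported in $\Ov\Omega$ and belongs to $\mathcal Z_\infty$. It satisfies the energy bound and the mass and entropy equations. The term $\vu/n$ tends to zero in $L^2$, and the penalty has the right sign when $\bfpsi\cdot\vn\le0$. So \eqref{B2} holds for $\bfpsi$ with values in some $Y_k$. A general $\bfpsi$ is a $C^1$-limit of such fields: approximate it, and subtract a small multiple of a fixed trigonometric field pointing strictly outwards.
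\end{proof}

Let $t_1$ be a Lebesgue point of $t\mapsto U(t)\in L^1(\Omega)$ for some dissipative solution. We can \emph{restart} at $t_1$, that is, continue by the solution of Lemma \ref{L5} issued from $[\vr,\vm,S+\eta\vr](t_1)$, where $\eta\ge0$. The result is a dissipative solution on $(0,\infty)$ with the original data, provided $e^{\eta/c_v}\HH(U(t_1))\le\EE_0$.

\subsection{The branching time}

Given data $[U_0,\EE_0]$, we set
\[
T^*=\sup\big\{T\ge0\ \big|\ \HH(U(t))=\EE_0\text{ for a.a. }t<T\text{ and every dissipative solution}\big\}.
\]

\begin{proposition}\label{P1}
All dissipative solutions coincide on $(0,T^*)$. There they are pure, with $\EE=\EE_0$ and $\sigma=0$. If $T^*<\infty$ and $\vr_0\not\equiv0$, there is a dissipative solution on $(0,\infty)$ such that, with $T_0=T^*$,
\begin{equation}\label{B5}
\EE(t)\le\EE_0-\delta(t),\qquad\intO{S(t)}>s_0\intO{\vr_0}\qquad\text{for a.a. }t>T_0,
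\end{equation}
where $\delta$ is positive and non-decreasing on $(T_0,\infty)$.
\end{proposition}

\begin{proof}
For $t<T^*$ we have $\EE_0=\HH(U(t))\le\EE(t)\le\EE_0$. So every dissipative solution is pure, by Lemma \ref{L1}(b). The mean of two of them also satisfies $\HH=\EE_0$, so they coincide by strict convexity. In particular they coincide with the solution of Lemma \ref{L5}, for which $\sigma=0$.

If $T^*<\infty$, then for each $k$ some dissipative solution has a Lebesgue point $t_k\in(T^*,T^*+1/k)$ with $\HH(U(t_k))<\EE_0$. Restart it there with a small $\eta>0$. The resulting solution $z_k$ has energy at most $\EE_0-\delta_k$ after $t_k$, with $\delta_k>0$, and total entropy greater than $s_0\intO{\vr_0}$. Then $\sum_{k\ge1}2^{-k}z_k$ satisfies \eqref{B5} with $\delta(t)=\sum_{t_k<t}2^{-k}\delta_k$.
\end{proof}

\section{Weak--strong stability and generic non-existence}\label{S3}

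Let $H^*$ be the convex conjugate of $H$. Since $H$ is superlinear and strictly convex, $H^*$ is finite and $C^1$. For $W=[W_1,\vv,W_3]$, the supremum of $W\cdot U-H(U)$ is attained at $V=\nabla H^*(W)$. Varying the momentum shows that $V$ has velocity $\vv$, unless $V=0$. Varying $V$ along its ray shows that $H^*(W)=P(V)=:p_V$. Thus for any $C^1$ field $W$,
\begin{equation}\label{C1}
\partial_tp_V=V\cdot\partial_tW,\qquad\Div(p_V\vv)=F(V):\Grad W.
\end{equation}
We introduce the relative energy and the associated remainder,
\begin{equation}\label{C2}
r(z)=E(z)-W\cdot U+p_V\ge0,\qquad\mathcal B(z)=(U-V)\cdot\partial_tW+\big(F(z)-F(V)\big):\Grad W.
\end{equation}
The following estimate is classical, cf. \cite{Daf,BF}.

\begin{lemma}\label{L6}
Let $V\in C^1([0,T]\times\Ov\Omega;\mathcal O)$ be a classical solution with positive density and $\vv\cdot\vn|_{\partial\Omega}=0$, and let $W=H'(V)$. Every dissipative solution with data $[U_0,\EE_0]$ satisfies, for a.a. $t<T$,
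\[
\int_{\Ov\Omega}r(z)(t)\dx\le e^{ct}\Big(\EE_0-\intO{\big[W(0)\cdot U_0-p_V(0)\big]}\Big),\qquad c=c(V).
\]
\end{lemma}

\begin{proof}
Since $W_3$ is the temperature, $W$ is an allowed test function in \eqref{B2}. With \eqref{C1}, this bounds $\int r(z)(t)$ by the bracket above plus $\int_0^t\!\int|\mathcal B(z)|$. The matrices $H''F_k'$ are symmetric, so $\partial_tW+\sum_kF_k'(V)^T\partial_{x_k}W=0$. Hence $|\mathcal B|\le c|U-V|^2\le cr$ for pure states near $V$. For all other pure states, $|\mathcal B|\le c(1+E)\le cr$. As $\mathcal B$ and $r$ are affine in $z$, the inequality $|\mathcal B|\le cr$ extends to $\CC$ and to the singular parts. Gronwall's lemma concludes the proof.
\end{proof}

In particular, $T^*$ is at least the life span of a classical solution.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $A_n$ be the set of data having a finite energy solution on $(0,1/n)$ with
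\[
\int_0^{1/n}\!\!\intO{(E+p)|\vu|}\dt\le n.
\]
Every datum with an admissible weak solution lies in some $A_n$. We show that each $A_n$ is nowhere dense.

Call a datum \emph{regular} if it is smooth, has positive density, and equals one constant state with $\vm=0$ near $\partial\Omega$. By convexity of the constraints, regular data are dense in $\PS$. Take a regular datum and a small ball $B_R\subset\Omega$, centred at the origin without loss of generality. At a cost $O(R^N)$ in $L^1$, we modify the datum so that it stays regular and equals, in $B_R$, the steady rigid rotation
\[
\vr=1,\qquad\vu=(-x_2,x_1,0,\dots,0),\qquad p=\Ov p+\tfrac12|\vu|^2,\qquad\Ov p>e^{s_0/c_v}.
\]
Extend the datum to $R^N$ by its constant boundary value. By local existence and finite speed of propagation for symmetric hyperbolic systems \cite[Chapter 2]{Maj}, it generates a classical solution on some interval $[0,\tau]$, $\tau\le1/n$. For small $\tau$, this solution is at rest near $\partial\Omega$ and steady in $B_{R/2}$.

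Let $\kappa\ge1$ be a smooth radial function equal to $1$ outside $B_{R/4}$. Replace $(\vr,\vu,p)$ by $(\vr/\kappa^2,\kappa\vu,p)$; this is the substitution of Munk and Prim \cite{MP}. Since $\vu\cdot\Grad\kappa=0$, we obtain another classical solution $V$, with no smaller specific entropy. The energy $E$ is unchanged, so the datum changes by $O(R^N)$ in $L^1$, uniformly in $\kappa$. The energy flux is multiplied by $\kappa$. We choose $\kappa$ so large that the integral of $(E+p)|\vu|$ over $(0,\tau)\times\Omega$ exceeds $n$.

Suppose the datum of $V$ were an $L^1$-limit of data in $A_n$. Their entropies $S_0$ would converge in $L^1$ too, because $|S|\le c(1+E)$. By Lemmas \ref{L2} and \ref{L6}, a subsequence of the corresponding solutions would converge to $V$ a.e. in $(0,\tau)\times\Omega$. Fatou's lemma would then bound the flux of $V$ by $n$, a contradiction. So the complement of $\Ov{A_n}$ is dense.
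\end{proof}

\section{Regularization}\label{S4}

\begin{proposition}\label{P2}
Let $z$ be a dissipative solution on $(0,\infty)$ with $\vr_0\not\equiv0$, satisfying \eqref{B5} for some $T_0\ge0$. Then there is $\Ov z\in\mathcal Z_\infty$ such that
\begin{itemize}
\item $\Ov z=z$ for $t<T_0$, and \eqref{B2} holds for $\Ov z$ with the same $U_0$ whenever $\bfpsi\cdot\vn|_{\partial\Omega}=0$;
\item on $(T_0,\infty)\times\Ov\Omega$, the field $\Ov z$ is smooth, takes values in $\inte\CC$, and $\intO{E(\Ov z)(t)}=\EE_0$.
\end{itemize}
\end{proposition}

In this section, $c$ depends only on $\Omega$, $c_v$, $s_0$, $\EE_0$ and the total mass. A function in $C^\infty(R)$ is called \emph{flat} if it vanishes for $t\le T_0$ and is positive for $t>T_0$. Summing small bump functions, we can find a flat function which, together with its first two derivatives, is smaller than any given function that is locally bounded away from zero on $(T_0,\infty)$.

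Put the centroid of $\Omega$ at the origin. Let $\mathcal G$ be the compact group of rotations preserving $\Omega$, and $\mathfrak g$ its Lie algebra. The infinitesimal rigid motions tangent to $\partial\Omega$ are the fields $\A x$, $\A\in\mathfrak g$. They satisfy $\A x\cdot\vn=0$ on $\{|d|\le d_0\}$.

\subsection{Changes of variables}

We extend all fields by zero outside $\Ov\Omega$ and consider elements of $\mathcal Z_\infty$ that solve, with initial value $U_0$,
\begin{equation}\label{R1}
\partial_t\vr+\Div\vm=0,\qquad\partial_tS+\Div\vJ\ge0,\qquad\partial_t\vm+\Div(\K+p\I)=\vf-\pi\vn,\quad\pi\ge0,
\end{equation}
in $[0,\infty)\times R^N$. By \eqref{B3}, the given $z$ does so with $\vf=0$. The first three steps below reduce matters to a smooth force $\vf$, which is then written as the divergence of a small positive stress.

Let $\Phi(t,\cdot)$ be a smooth family of diffeomorphisms of $R^N$ that map $\Ov\Omega$ into itself and equal the identity for $t\le T_0$. Write $\B=\Grad\Phi$, $\vc b=\partial_t\Phi$ and $j=\det\B$. Suppose $z$ remains in $\mathcal Z_\infty$ when $p$ is divided by some $\kappa(t)\ge1$. We define $z^\Phi$ as the push-forward under $\Phi(t,\cdot)$ of the measure
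\[
\big[\vr,\ \B\vm+\vr\vc b,\ S,\ \B\vJ+S\vc b,\ \widehat\K,\ \widehat p\,\big],
\]
where
\[
\widehat p=j^{1-\gamma}p/\kappa,\qquad\widehat\K+\widehat p\,\I=\B(\K+p\I)\B^T+\B\vm\otimes\vc b+\vc b\otimes\B\vm+\vr\vc b\otimes\vc b.
\]
By Lemma \ref{L1}(a) and (c) with $\lambda=1/j$,
\begin{equation}\label{R2}
z^\Phi\in\mathcal Z_\infty\qquad\text{provided}\qquad\kappa\,\B\B^T\ge j^{1-\gamma}\I.
\end{equation}
The first two relations in \eqref{R1} are preserved. For the third, given a field $\boldsymbol\varphi$, test the momentum equation with $\B^T(\boldsymbol\varphi\circ\Phi)$ and the mass equation with $\vc b\cdot(\boldsymbol\varphi\circ\Phi)$, and add. This shows that $z^\Phi$ satisfies the momentum equation with right-hand side
\begin{equation}\label{R3}
\Phi_\#\Big[\B(\vf-\pi\vn)+\vr\,\partial_t^2\Phi+2(\vm\cdot\Grad)\partial_t\Phi+(\K+p\I):\Grad^2\Phi\Big].
\end{equation}

\subsection{Proof of Proposition \ref{P2}}

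\emph{Step 1. Smoothing in time.} Let $\beta\le1$ be flat and $\tau(t)=\int_0^t\beta$. For $\alpha\in[1,2]$, put $\lambda=1+\alpha\beta(t)$. The field
\[
\big[\vr,\ \lambda\vm,\ S,\ \lambda\vJ,\ \lambda^2\K,\ \lambda^2p\big]\big(t+\alpha\tau(t)\big)
\]
solves \eqref{R1} with the force $\alpha\beta'\,\vm(t+\alpha\tau)$ and a wall measure supported on $\partial\Omega$. Average it in $\alpha$ against a smooth probability density with compact support in $(1,2)$. We obtain $[z_1,\vf_1,\pi_1]$, which for $t>T_0$ is a smooth function of $t$ with values in measures. Since $\delta$ is non-decreasing,
\[
\EE_1(t)\le\EE_0-\delta(t)+c\beta(t),\qquad\|\vf_1(t)\|_{L^1}\le c|\beta'(t)|.
\]
Since $\lambda^2\ge1+\beta$, the field $z_1$ remains in $\mathcal Z_\infty$ when its pressure is divided by $\kappa=1+\beta$. Let $\Pi(t)$ be the total mass of $\pi_1(t)$ for $t>T_0$.

\medskip
\emph{Step 2. Smoothing in space.} We average over diffeomorphisms, as in de Rham's regularization of currents \cite{dR}. Let $\ell$ be flat and
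\[
\Phi_\zeta(t,x)=x+\ell(t)\big(\zeta-2\vn(x)\big),\qquad|\zeta|\le1.
\]
If $\ell/\beta$ is small enough, these maps are diffeomorphisms and \eqref{R2} holds. They send $\Ov\Omega$ into $\{d\ge\ell\}$ and $\partial\Omega$ into $\{\ell\le d\le3\ell\}$. Let $z_2$ and $\pi_2$ be the averages of $z_1^{\Phi_\zeta}$ and $(\Phi_\zeta)_\#\pi_1$ against a smooth probability density in $\zeta$, compactly supported in the unit ball.

Substituting $y=\Phi_\zeta(t,x)$ for $\zeta$ shows that these averages are integrals against smooth kernels. So they are smooth in $(t,y)$ for $t>T_0$, and the same is true of the average of \eqref{R3}. Moreover, $|\B\vn-\vn\circ\Phi_\zeta|\le c\ell$. Thus \eqref{R1} holds with $\pi_2$ and a smooth force $\vf_2$ supported in $\{d\ge\ell\}$, and
\begin{equation}\label{R4}
\EE_2\le\EE_0-\delta+c\mathcal N,\qquad\|\vf_2\|_{L^1}\le c\mathcal N,\qquad\mathcal N:=\beta+|\beta'|+(\ell+|\ell'|+|\ell''|)(1+\Pi).
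\end{equation}
Choosing first $\beta$ and then $\ell$, we can make $\mathcal N$ smaller than any given function that is locally bounded away from zero on $(T_0,\infty)$. This choice is made at the end of the next step, and we always assume $\mathcal N\le1$.

\medskip
\emph{Step 3. Restoring the angular momentum.} If $\mathfrak g\ne\{0\}$, the force $\vf_2$ may exert a torque, which no stress can balance. Define $L(t)\in\mathfrak g$ and $\mathcal I(t):\mathfrak g\to\mathfrak g$ by
\[
L:\A=\intO{\vm_2\cdot\A x},\qquad(\mathcal I\omega):\A=\intO{\vr_2\,(\omega x)\cdot\A x},\qquad\A,\omega\in\mathfrak g.
\]
The angular momentum $L_0$ of $z$ is constant in time. Step 1 changes it by $O(\beta)$, and Step 2 by $O(\ell+|\ell'|)$. Together with \eqref{R1}, this gives
\[
|L-L_0|+|L'|\le c\mathcal N,\qquad|\mathcal I|+|\mathcal I'|\le c,\qquad\mathcal I\ge1/c.
\]
The last bound holds because the mass is fixed and $\vr_2$ is bounded in $L^\gamma$.

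Let $t_k=T_0+1/k$ for $k\ge1$, and $t_0=\infty$. Let $\{\chi_k\}_{k\ge1}$ be a smooth partition of unity on $(T_0,\infty)$, with $\chi_k$ supported in $(t_{k+1},t_{k-1})$. Given weights $w_k>0$, define $O_k(t)\in\mathcal G$ and $\omega_k(t)\in\mathfrak g$ by
\begin{equation}\label{R5}
O_k'=O_k\omega_k,\qquad O_k(L+\mathcal I\omega_k)O_k^T=L+\frac{\chi_k}{w_k}(L_0-L),\qquad O_k=\I\ \text{ for }t\le t_{k+1}.
\end{equation}
This is an ordinary differential equation on a compact group, so it has a global solution. Let $z^k$ be the transform of $z_2$ under $\Phi=O_k(t)x$, with $\kappa=1$. Its angular momentum is $O_k(L+\mathcal I\omega_k)O_k^T$. Its wall term is $-(\Phi_\#\pi_2)\vn$, since $\mathcal G$ preserves $d$.

Assume $\mathcal N\le w_k$ on the support of $\chi_k$. Then \eqref{R5} and its derivative bound $|\omega_k|+|\omega_k'|$ independently of $w_k$, $\beta$ and $\ell$. By \eqref{R3}, the energy of $z^k$ and the $L^1$-norm of its force are then at most a constant $c_k$ that is also independent of $w_k$, $\beta$ and $\ell$.

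Fix a small $\theta>0$. Choose $w_k\le4^{-k}$ with $w_kc_k\le\theta2^{-k}\delta(t_{k+1})$. Then choose $\beta$ and $\ell$ so that $\mathcal N\le\theta\delta$, and $\mathcal N\le w_k$ on the support of $\chi_k$ for every $k$. Set
\[
z_3=\Big(1-\sum_kw_k\Big)z_2+\sum_kw_kz^k.
\]
On a compact subinterval of $(T_0,\infty)$, all but finitely many $O_k$ solve one and the same equation. Their derivatives are therefore bounded uniformly in $k$, and $z_3$ is smooth for $t>T_0$. It solves \eqref{R1} with smooth $\vf_3$ and $\pi_3$, where $\pi_3(t)$ has mass $\Pi(t)$ and is supported in $\{\ell\le d\le3\ell\}$. Since $z^k=z_2$ for $t\le t_{k+1}$,
\[
\EE_3\le\EE_0-\delta+c\theta\delta,\qquad\|\vf_3\|_{L^1}\le c\theta\delta.
\]
The angular momentum of $z_3$ is $L+\sum_k\chi_k(L_0-L)=L_0$. Hence $\intO{\vf_3\cdot\A x}=0$ for all $\A\in\mathfrak g$.

\medskip
\emph{Step 4. Removing the forces.} Choose a smooth $h\ge|\vf_3|$, supported in $\{d\ge\ell/2\}$, with $\|h(t)\|_{L^1}\le c\theta\delta(t)$. Lemma \ref{LA} in the Appendix provides a smooth symmetric field $\T\ge0$ on $(T_0,\infty)\times\Ov\Omega$ such that
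\[
\Div\T=\pi_3\vn-\vf_3,\qquad\T\vn\parallel\vn\ \text{ on }\partial\Omega,\qquad\intO{\tr\T}\le3\ell\Pi+c\theta\delta\le c\theta\delta.
\]
Let $z_4$ be $z_3$ with $\T$ added to $\K$ for $t>T_0$. It satisfies \eqref{B2} for all tangent $\bfpsi$. We fix $\theta$ so that $\EE_4\le\EE_0-\delta/2$.

\medskip
\emph{Step 5. Entering the interior of $\CC$.} We drop the index in the components of $z_4$ and write $\langle\cdot\rangle$ for the mean over $\Omega$. The mean $\langle\vr\rangle$ is a positive constant. The mean $\langle S\rangle$ is non-decreasing, and it exceeds $s_0\langle\vr\rangle$ for $t>T_0$, by \eqref{B5}. For $t>T_0$, let $a$ and $b$ be the mean-free solutions of the Neumann problems
\[
\Del a=\vr-\langle\vr\rangle,\qquad\Del b=S-\langle S\rangle,
\]
and put $\mu=(\EE_0-\EE_4)/\big((N/2+c_v)|\Omega|\big)$. The function $\mu$ is smooth, bounded and positive. For a flat function $\ep<1$ and $t>T_0$, define
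\begin{align*}
\Ov\vr&=(1-\ep)\vr+\ep\langle\vr\rangle,&\Ov\vm&=\vm+\Grad\partial_t(\ep a),&\Ov S&=(1-\ep)S+\ep\langle S\rangle,\\
\Ov\vJ&=(1-\ep)\vJ+\ep'\Grad b,&\Ov\K&=\K+\big(\mu-\partial_t^2(\ep a)\big)\I,&\Ov p&=p+\mu.
\end{align*}
The mass and momentum equations and the boundary conditions are preserved, and the total energy equals $\EE_0$. Moreover,
\[
\partial_t\Ov S+\Div\Ov\vJ=(1-\ep)(\partial_tS+\Div\vJ)+\ep\langle S\rangle'\ge0.
\]
We take $\ep$ so small that $\ep a$ and $\ep b$, with their derivatives up to order two in each of $t$ and $x$, tend to zero uniformly as $t\searrow T_0$. Then the weak formulation holds across $T_0$ as well.

Finally, $\Ov z=(1-\ep)z_4+\ep z_*$, where $z_*$ has density $\langle\vr\rangle$ and entropy $\langle S\rangle$, and
\[
|\vm_*|+|\vJ_*|\le C(t)\Big(1+\frac{|\ep'|}{\ep}\Big),\qquad p_*\ge\frac\mu\ep,\qquad\K_*\ge\frac{\mu-C(t)(\ep+|\ep'|+|\ep''|)}{\ep}\,\I.
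\]
Here $C$ is locally bounded on $(T_0,\infty)$ and independent of $\ep$. By Lemma \ref{L1}(d), $z_*\in\inte\CC$ once $\ep+|\ep'|+|\ep''|+|\ep'|^2/\ep$ lies below a certain function that is locally bounded away from zero. This is achieved by taking for $\ep$ the square of a small flat function. Then $\Ov z\in\inte\CC$, which completes the proof. \qed

\section{Convex integration}\label{S5}

We now regard $p>0$ as a parameter and add the energy flux to the unknowns, setting $w=[\vr,\vm,S,\vJ,\K,\vQ]$. The perturbations will solve
\begin{equation}\label{I1}
\partial_t\vr+\Div\vm=0,\quad\partial_t\vm+\Div\K=0,\quad\partial_tS+\Div\vJ=0,\quad\tfrac12\partial_t\tr\K+\Div\vQ=0.
\end{equation}
For $s\ge s_0$ and $\vu\in R^N$, put
\[
w_p(s,\vu)=\Big[\vr,\ \vr\vu,\ \vr s,\ \vr s\vu,\ \vr\vu\otimes\vu,\ \big(\tfrac12\vr|\vu|^2+(c_v+1)p\big)\vu\Big],\qquad\vr=p^{1/\gamma}e^{-s/(c_v+1)}.
\]
This is the pure state with pressure $p$, together with its energy flux. Let $K_p$ be the set of all these vectors. Let $K_p^M$ be the compact subset with $s\le M$ and $|\vu|\le M$, and let $\mathcal U_p^M=\inte\co K_p^M$.

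\subsection{The convex hull at fixed pressure}

\begin{lemma}\label{L7}
If $[U,\vJ,\K,p]\in\inte\CC$ and $\vQ\in R^N$ is arbitrary, then $[U,\vJ,\K,\vQ]\in\mathcal U^M_p$ for some $M$. For each $M$, the set $\{(p,w)\mid w\in\mathcal U_p^M\}$ is open.
\end{lemma}

\begin{proof}
As $s\to\infty$, we have $w_p(s,\vu)\to[0,0,0,(c_v+1)p\vu]$. So $\Ov{\co}\,K_p$ contains the whole $\vQ$-subspace, and is invariant under translations in $\vQ$.

A state $z\in\inte\CC$ is a finite convex combination $\sum\lambda_iz_i$ of pure states with pressures $p_i$, and $\sum\lambda_ip_i=p$. Replace each non-zero $z_i$ by the pure state with the same $s$ and $\vu$ and with pressure $p$. Replace $\lambda_i$ by $\lambda_i'=\lambda_i(p_i/p)^{1/\gamma}$. The weighted sums of the components $U$, $\vJ$ and $\K$ do not change. By Jensen's inequality, $\sum\lambda_i'\le1$. We give the remaining weight to $0\in\Ov{K_p}$, which physically is a very hot and very rarefied gas.

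Thus $[U,\vJ,\K,\vQ]\in\Ov{\co}\,K_p$ for every $\vQ$. The same holds for all nearby $[U,\vJ,\K]$, so the point lies in $\inte\co K_p$. An interior point of a convex hull is interior to the hull of finitely many of the generating points $w_p(s_i,\vu_i)$. These depend continuously on $p$, and both assertions follow.
\end{proof}

\subsection{Oscillations}

Let $I$ be a bounded open interval and $D=I\times\Omega$. Let $p\in C(\Ov D)$ be positive, and let $\Ov w\in C(D)$ satisfy $\Ov w(y)\in\mathcal U^M_{p(y)}$ for all $y\in D$. Define $X_0$ as the set of solutions $\widetilde w\in C_c^\infty(D)$ of \eqref{I1} with $(\Ov w+\widetilde w)(y)\in\mathcal U^M_{p(y)}$ for all $y$. Let $X$ be its closure in the weak topology of $L^2(D)$. It is a compact metrizable space, bounded in $L^\infty$. Its elements, extended by zero, solve \eqref{I1} in $R^{1+N}$. Put
\[
\mathcal D(\widetilde w)=\int_D\dist^2\big(\Ov w+\widetilde w,K^M_{p(y)}\big)\D y.
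\]

\begin{lemma}\label{L8}
The set $\{\widetilde w\in X\mid\mathcal D(\widetilde w)=0\}$ is infinite. Moreover, there are $\widetilde w_k\in X_0$ with $\widetilde w_k\to0$ weakly and $\mathcal D(\widetilde w_k)\to0$.
\end{lemma}

\begin{proof}
We follow the Baire category method of \cite{DS}.

\emph{Plane waves.} Let $\mathcal A(\eta)$ be the symbol of \eqref{I1}, where $\eta\in R^{1+N}$. Given two points $w_p(s_i,\vu_i)$, $i=1,2$, choose a unit vector $\xi\perp\vu_1-\vu_2$; this is where $N\ge2$ is used. Put $\eta_0=(-\vu_1\cdot\xi,\xi)$. Then
\[
\mathcal A(\eta_0)\,w_p(s_i,\vu_i)=\big[0,\ 0,\ 0,\ (c_v+1)p\,\vu_1\cdot\xi\big],\qquad i=1,2.
\]
So any multiple $v$ of their difference lies in $\ker\mathcal A(\eta_0)$. In other words, two states of equal pressure are joined by a contact discontinuity.

Since $\xi\ne0$, the matrix $\mathcal A(\eta_0)$ is onto: adjust $\vm$, $\K$, $\vJ$ and $\vQ$ in this order. As in \cite{Rai}, consider the polynomial
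\[
\mathcal P(\eta)=\det(\mathcal A\mathcal A^T)\,v-\mathcal A^T\operatorname{adj}(\mathcal A\mathcal A^T)\,\mathcal Av.
\]
It is homogeneous of degree $2(N+3)$ and satisfies $\mathcal A\mathcal P=0$. Also $\mathcal P(\eta_0)$ is a positive multiple of $v$. For $\kappa\in C_c^\infty$, apply $\mathcal P(\nabla_y)$ to a suitable multiple of $n^{-2(N+3)}\kappa(y)\cos(n\eta_0\cdot y)$. This gives a compactly supported solution of \eqref{I1} of the form
\begin{equation}\label{I2}
\kappa(y)\cos(n\eta_0\cdot y)\,v+O(1/n).
\end{equation}

\emph{Perturbation.} Let $\widetilde w\in X_0$, $w=\Ov w+\widetilde w$ and $y_0\in D$. By Carath\'eodory's theorem, $w(y_0)=\sum_{i=0}^m\lambda_iw_i$, where $w_i\in K^M_{p(y_0)}$, $m$ is the dimension of the state space, and $\lambda_0$ is the largest weight. Choose $i$ maximizing $\lambda_i|w_i-w_0|$ and let $v=\frac12\lambda_i(w_i-w_0)$. Then
\[
|v|\ge\frac1{2m}\dist\big(w(y_0),K^M_{p(y_0)}\big)>0.
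\]
The distance is positive because, by Lemma \ref{L1}(b), pure states are not interior points. The points $w(y_0)\pm2v$ lie in $\co K^M_{p(y_0)}$, so the segment $w(y_0)+[-1,1]v$ lies in $\mathcal U^M_{p(y_0)}$.

By the openness in Lemma \ref{L7}, adding \eqref{I2} to $\widetilde w$ keeps it in $X_0$, provided $0\le\kappa\le1$ is supported in a small ball around $y_0$ and $n$ is large. By Vitali's covering theorem, we can do this on finitely many disjoint balls that carry half of the integral $\mathcal D(\widetilde w)$. We obtain $\widetilde w_n\in X_0$ with
\begin{equation}\label{I3}
\widetilde w_n\to\widetilde w\ \text{ weakly},\qquad\liminf_{n\to\infty}\|\widetilde w_n-\widetilde w\|_{L^2}^2\ge c_0\,\mathcal D(\widetilde w)>0,\qquad c_0=c_0(N).
\end{equation}

\emph{Conclusion.} The identity map from $X$ to $L^2(D)$ with the norm topology is a pointwise limit of mollifications, which are continuous. So its points of continuity are dense in $X$. Such a point is a strong limit of elements of $X_0$. By \eqref{I3} and a diagonal argument, $\mathcal D$ tends to zero along these elements, and hence vanishes at the point itself. By \eqref{I3} again, $X$ has no isolated points. Both assertions follow.
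\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T2}, except for the energy equation in (ii)]
Here $\EE_0=\intO{E_0}=\HH(U_0)$. Strong attainment of the data follows from \eqref{B4} and Lemma \ref{L3}, since $E\ge H(U)$ and $\intO E=\EE_0$. Uniqueness and the entropy equation on $(0,T^*)$ follow from Lemma \ref{L2} and Proposition \ref{P1}. If $T^*=\infty$, the solution of Lemma \ref{L5} is a finite energy solution.

Let $T^*<\infty$, and let $\Ov z$ be given by Propositions \ref{P1} and \ref{P2}. For $t>T^*$, the total energy of $\Ov z$ is constant. So we can solve the Neumann problem $\Del g=-\partial_tE(\Ov z)$ and set $\Ov\vQ=\Grad g$. Then
\begin{equation}\label{I4}
\partial_tE(\Ov z)+\Div\Ov\vQ=0,\qquad\Ov\vQ\cdot\vn|_{\partial\Omega}=0.
\end{equation}
Let $\Ov w=[\Ov U,\Ov\vJ,\Ov\K,\Ov\vQ]$ and $p=\Ov p$. Divide $(T^*,\infty)$ into consecutive, compactly contained intervals $I_j$, $j\in Z$. By Lemma \ref{L7} and compactness, $\Ov w\in\mathcal U_p^{M_j}$ on $\Ov{I_j}\times\Ov\Omega$ for some $M_j$. Lemma \ref{L8} gives distinct perturbations $\widetilde w_{j,n}$, $n=1,2,\dots$, on $I_j\times\Omega$ with $\mathcal D=0$. Set
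\[
w_n=\Ov w+\sum_j\widetilde w_{j,n}.
\]

For a.a. $(t,x)$ with $t>T^*$, the vector $w_n$ is a pure state of pressure $p$, together with its energy flux. On $I_j\times\Omega$ it belongs to $K_p^{M_j}$, which gives the bounds in (iii). By \eqref{I1} and \eqref{I4}, the energy equation holds for $t>T^*$. The last equation of \eqref{I1} also gives $\intO{\tr\widetilde\K_{j,n}}=0$ for a.a. $t$, so the total energy is $\EE_0$.

By Lemma \ref{L1}(b), all components of $w_n$ except $\vQ$ are then bounded in $L^\infty(T^*,\infty;L^1)$. For these components the sum over $j$ converges in $L^1$ on bounded time intervals. Hence the sum satisfies the first three equations of \eqref{I1} across $T^*$. Together with the common solution on $(0,T^*)$, each $w_n$ is therefore a finite energy solution. Different values of $n$ give different solutions on every $I_j$.
\end{proof}

\subsection{Density of wild data}

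\begin{proof}[Proof of Theorem \ref{T1}(ii)]
It suffices to approximate a smooth datum $U_0$ with $\vr_0>0$ and $s>s_0$. Let $\eta\in(0,1)$ and $\EE_0=\HH(U_0)+\eta$. The solution of Lemma \ref{L5} satisfies \eqref{B5} with $T_0=0$ and $\delta=\eta$. As above, we obtain a smooth field $\Ov w$ on $(0,\infty)\times\Ov\Omega$, and $\Ov w\in\mathcal U^M_p$ on $[\eta,2\eta]\times\Ov\Omega$ for some $M$. In the spirit of \cite{DS}, we now make it pure at a single time.

The $U$-components of the sets $K^M_{p(y)}$, $y\in[\eta,2\eta]\times\Ov\Omega$, lie in a compact convex subset of $\mathcal O\cap\{\vr>0\}$. Let ${\rm d}_w$ metrize weak convergence of functions on $\Omega$ with values in this subset. Start from $w_0=\Ov w$ and $I_0=(\eta,2\eta)$. Given $w_{k-1}$ and $I_{k-1}$, apply the second part of Lemma \ref{L8} on $I_{k-1}\times\Omega$. We obtain $w_k$, with values in $\mathcal U^M_p$, such that $w_k-w_{k-1}\in C_c^\infty(I_{k-1}\times\Omega)$ solves \eqref{I1}. We can arrange the following two properties.
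\begin{itemize}
\item There is an open interval $I_k$ of length at most $1/k$, with $\Ov{I_k}\subset I_{k-1}$, such that $\HH(U_k(t))>\EE_0-1/k$ for $t\in\Ov{I_k}$. Indeed, the total energy of $w_k$ is $\EE_0$, and $\iint(E-H(U))\dx\dt$ is small when $\mathcal D$ is small.
\item We have $\sup_t{\rm d}_w(U_k(t),U_{k-1}(t))\le2^{-k}\min\{1,r_1,\dots,r_{k-1}\}$. Here $r_i>0$ is the distance from the compact set $U_i(\Ov{I_i})$ to the weakly closed set $\{\HH\le\EE_0-1/i\}$. Indeed, bounded solutions of \eqref{I1} are weakly equicontinuous in time, so weak smallness in space-time gives weak smallness uniformly in $t$.
\end{itemize}

Let $t_\infty$ be the common point of the intervals $I_k$. The fields $U_k$ converge in $C_{\rm weak}$ to some $U_\infty$, and $U_*=U_\infty(t_\infty)$ satisfies $\HH(U_*)\ge\EE_0$. For $t>t_\infty$, the sequence $w_k$ is locally eventually constant. Its limit $w_\infty$ is smooth there, satisfies the same equations as $\Ov w$, and lies in $\mathcal U_p^M$ for $t\le2\eta$.

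Since the energy flux of $w_\infty$ is bounded near $t_\infty$, its energy density has a weak limit $E_*$ as $t\searrow t_\infty$. By convexity, $E_*\ge H(U_*)$. Also $\intO{E_*}=\EE_0\le\HH(U_*)$. Hence $E_*=H(U_*)$.

Now repeat the previous proof with $w_\infty$ on $(t_\infty,\infty)$, using the same $M$ for all intervals contained in $(t_\infty,2\eta)$. After a shift in time, we obtain infinitely many admissible weak solutions with datum $[\vr_*,\vm_*,E_*]$ and with the stated properties.

Finally, \eqref{B4} holds for every $U_k(t_\infty)$, and hence for $U_*$, with $t\le2\eta$. Moreover, $\HH(U_*)=\HH(U_0)+\eta$. By Lemma \ref{L3}, $[\vr_*,\vm_*,E_*]\to[\vr_0,\vm_0,E_0]$ in $L^1$ as $\eta\to0$.
\end{proof}

\section{The energy equation before the branching time}\label{S6}

It remains to prove the last assertion of Theorem \ref{T2}(ii). Let $U$ be the unique solution on $(0,T^*)$, and let $\pi$ be its wall measure from \eqref{B3}; recall that $\sigma=0$. Fix $\varphi$ as in the theorem, and $T_1<T<T^*$ such that $\varphi$ vanishes for $t\ge T_1$. Let $\ep>0$ be small. Constants below may depend on $\varphi$, $T_1$, $T$ and the solution, but not on $\ep$.

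\medskip
\emph{Step 1. Separation.} For $\Xi$ as in Definition \ref{D2} and $\lambda\in C[0,T]$ with $\lambda\ge1$, consider the continuous affine functional on $\mathcal Z_T$
\[
\Psi_{\Xi,\lambda}(z)=\LL(z,\Xi)+\int\lambda\D E(z)-\EE_0\int_0^T\lambda\dt.
\]
Suppose that $\Psi_{\Xi,\lambda}(z)\le-\ep$ for all $\Xi$ and $\lambda$. Scaling $\Xi$ and $\lambda-1$ shows that $z$ is a dissipative solution on $(0,T)$. The choice $(\Xi,\lambda)=(0,1)$ then shows that it loses energy, which contradicts $T<T^*$.

So the closed sets $\{\Psi_{\Xi,\lambda}\le-\ep\}$ have empty intersection. The one with $(\Xi,\lambda)=(0,1)$ is weakly-$*$ compact, hence already finitely many of them, say $n$, have empty intersection. In $R^n$, separate the convex image of $\mathcal Z_T$ under these $n$ functionals from the set $(-\infty,-\ep]^n$. This yields a convex combination $(\Xi,\lambda)$ of the $n$ pairs for which
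\begin{equation}\label{F1}
\Psi(z):=\Psi_{\Xi,\lambda}(z)\ge-\ep\qquad\text{for all }z\in\mathcal Z_T.
\end{equation}

\emph{Step 2. Relative energy.} Put $\Lambda(t)=\int_t^T\lambda\ge T-t$ and $W=\Xi/\Lambda$. Let $V$, $\vv$, $p_V$, $r=r(U)$ and $\mathcal B=\mathcal B(U)$ be as in \eqref{C1} and \eqref{C2}. Note that $\vv\cdot\vn\le0$ on $\partial\Omega$. The integrand of $\Psi$ is
\[
\Gamma(z)=U(z)\cdot\partial_t\Xi+F(z):\Grad\Xi+\lambda E(z).
\]
By \eqref{C1} and $\partial_t\Xi=\Lambda\partial_tW-\lambda W$,
\[
\Gamma(V)=\partial_t(\Lambda p_V)+\Div(\Lambda p_V\vv),\qquad\Gamma(U)-\Gamma(V)=\Lambda\mathcal B+\lambda r.
\]
Using $\EE_0=\HH(U_0)$, we get
\[
\Psi(U)=-\int\Lambda|\vv\cdot\vn|\D\pi,\qquad\Psi(V)=-\Lambda(0)\intO{r(0)}-\int_0^T\!\!\int_{\partial\Omega}\Lambda p_V|\vv\cdot\vn|\D S_x\dt.
\]
Both numbers lie in $[-\ep,0]$. Let $z$ equal, at each point, whichever of $z(U)$ and $z(V)$ gives the smaller value of $\Gamma$. Then $\iint|\Gamma(U)-\Gamma(V)|=\Psi(U)+\Psi(V)-2\Psi(z)\le2\ep$. With the boundary measure $\nu=(\vv\cdot\vn)(\pi-p_V\D S_x\dt)$, we have shown that
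\begin{equation}\label{F2}
\intQ{|\Lambda\mathcal B+\lambda r|}\le2\ep,\qquad\Lambda(0)\intO{r(0)}+\int\Lambda\D|\nu|\le2\ep.
\end{equation}

Use $\varphi W$ as a test function in \eqref{B3} and subtract \eqref{C1} multiplied by $\varphi$. We have $W\cdot U-p_V=E-r$ and
\[
W\cdot F(U)-p_V\vv=(E+p)\vu-r\vu-(p-p_V)(\vu-\vv).
\]
Therefore
\begin{multline}\label{F3}
\intQ{\big[E\partial_t\varphi+(E+p)\vu\cdot\Grad\varphi\big]}\\
=\intQ{\Big[r\partial_t\varphi+\big(r\vu+(p-p_V)(\vu-\vv)\big)\cdot\Grad\varphi-\varphi\mathcal B\Big]}+\int\varphi\D\nu.
\end{multline}
The same computation with test functions of $t$ alone, together with $\intO E=\EE_0$, gives
\[
\Lambda(t)\intO{r(t)}=\Lambda(0)\intO{r(0)}-\int_0^t\!\!\intO{(\Lambda\mathcal B+\lambda r)}\dt+\int_{[0,t]\times\partial\Omega}\Lambda\D\nu\le4\ep
\]
for a.a. $t$. Since $\lambda=-\Lambda'$, for each $a>0$ we have
\begin{equation}\label{F4}
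\int_0^{T_1}\lambda\Lambda^{-1-a}\dt\le\frac{1}{a(T-T_1)^a}.
\end{equation}
By \eqref{F2} and \eqref{F4} with $a=1$, all terms on the right of \eqref{F3} are $O(\ep)$, except possibly the one containing $p-p_V$.

\medskip
\emph{Step 3. The pressure term.} For $\kappa>0$, the inequality $p_V\ge W\cdot(\kappa U)-H(\kappa U)$ reads
\[
(\kappa-1)p_V-c_v(\kappa^\gamma-\kappa)p\le\kappa r.
\]
Taking $\kappa=1\pm\eta$ with $\eta\le1/2$, we get $|p_V-p|\le2r/\eta+c\eta p$. The choice $\eta=(\ep/\Lambda)^{1/2}$ yields
\begin{equation}\label{F5}
\|(p_V-p)(t)\|_{L^1}\le c\,\big(\ep/\Lambda(t)\big)^{1/2}\qquad\text{for a.a. }t<T_1.
\end{equation}

Next we bound $\vv$. In \eqref{F1}, we may add to $\K$ any non-negative matrix-valued measure. This forces $\Grad\vv+\Grad\vv^T\ge-(\lambda/\Lambda)\I$. Let $\vf\in C_c^\infty(\Omega)$ be orthogonal to all $\A x$, $\A\in\mathfrak g$. With $\T$ from Lemma \ref{LA}(b), and using $\vv\cdot\vn\le0$,
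\[
\intO{\vf\cdot\vv}\le-\intO{\T:\Grad\vv}\le c\,\frac\lambda\Lambda\,\|\vf\|_{L^1}.
\]
By duality, $\|\vv-\A(t)x\|_{L^\infty}\le c\lambda/\Lambda$ for some $\A(t)\in\mathfrak g$.

Comparing $U$ with $[\vr,\vr\vv,S]$ in the definition of $H^*$ gives $r\ge\frac12\vr|\vu-\vv|^2$. Hence $\intO{\vr|\vv|^2}\le c$ for $t<T_1$. As in Section \ref{S4}, $\intO{\vr|\A x|^2}\ge|\A|^2/c$. It follows that $\|\vv(t)\|_{L^\infty}\le c(1+\lambda/\Lambda)$.

By \eqref{F5}, the boundedness of $\vu$ on the support of $\varphi$, and \eqref{F4} with $a=1/2$, the pressure term in \eqref{F3} is $O(\sqrt\ep)$. The left-hand side of \eqref{F3} does not depend on $\ep$, so it vanishes. This completes the proof of Theorem \ref{T2}. \qed

\appendix
\section{Positive stresses}

We keep the notation $d$, $\vn$ and $\mathfrak g$ of Sections \ref{S2} and \ref{S4}.

\begin{lemma}\label{LA}
In each of the following cases there is a symmetric field $\T\in C^\infty(\Ov\Omega)$, with $\T\ge0$ and $\T\vn\parallel\vn$ on $\partial\Omega$, having the stated properties. It depends linearly and $C^\infty$-continuously on the data.
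\begin{itemize}
\item[(a)] If $0\le h\in C_c^\infty(\{0<d<d_0\})$, then $\Div\T=h\vn$ and $\intO{\tr\T}=\intO{h\,d}$.
\item[(b)] Let $\vf,h\in C_c^\infty(\Omega)$ satisfy $|\vf|\le h$ and $\intO{\vf\cdot\A x}=0$ for all $\A\in\mathfrak g$. Then $\Div\T=\vf$ and $\intO{\tr\T}\le c(\Omega)\intO h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Solve $\Div(a\vn)=h$ along the normal lines, with $a=0$ for $d\ge d_0$. Then $a\ge0$. Multiplying the equation by $d$ gives $\intO a=\intO{h\,d}$. Since $(\vn\cdot\Grad)\vn=0$, the field $\T=a\,\vn\otimes\vn$ has the required properties.

(b) Each point of $\Ov\Omega$ has a neighbourhood $\mathcal V$, finitely many vectors $\omega_i$ and a radius $r_0>0$ with the following two properties.
\begin{itemize}
\item If $x\in\mathcal V\cap\Omega$ and $|\omega-\omega_i|\le r_0$, then the segment $[x,x+\omega]$ lies in $\Omega$.
\item If $\vf$ and $h$ are supported in $\mathcal V\cap\Omega$, then $\vf=\sum_ih_i\omega_i+h_0\vn$. Here $0\le h_i\le ch$, the $h_i$ are linear in $(\vf,h)$, and $h_0$ is supported in $\{0<d<d_0\}$.
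\end{itemize}
At an interior point, take small positive and negative multiples of the coordinate vectors, and $h_0=0$. At a boundary point, take a basis of short inward-pointing vectors such that $-\vn=\sum c_i(x)\omega_i$ with $c_i>0$ nearby. If $\vf=\sum f_i\omega_i$, put $h_i=f_i+Cc_ih$ and $h_0=Ch$, with $C$ large. A partition of unity reduces the construction to finitely many such pieces.

The term $h_0\vn$ is handled by (a). For the others, we use a kernel of Bogovskii type. Let $\psi$ be a smooth radial probability density supported in $\{|\omega|\le r_0\}$, and set
\[
\T_i(x)=\int\psi(\omega-\omega_i)\Big(\int_0^1h_i(x-\alpha\omega)\D\alpha\Big)\,\omega\otimes\omega\D\omega\ \ge0.
\]
This field is smooth and compactly supported in $\Omega$, and $\intO{\tr\T_i}\le c\intO h$. Moreover,
\[
\Div\T_i=h_i\omega_i-\vc g_i,\qquad\vc g_i(x)=\int\psi(\omega-\omega_i)\,h_i(x-\omega)\,\omega\D\omega.
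\]
Each $\vc g_i$ is the convolution of $h_i$ with a fixed smooth kernel. Adding all the pieces, we obtain $\T'\ge0$ with $\Div\T'=\vf-\vc g$ and $\|\vc g\|_{C^k}\le c_k\intO h$ for every $k$.

Since $\T'$ is symmetric and $\T'\vn\parallel\vn$ on $\partial\Omega$, the field $\vc g$ is orthogonal to every $\A x$, $\A\in\mathfrak g$. Write $\mathbb D\vc w=\frac12(\Grad\vc w+\Grad\vc w^T)$ and consider the Lam\'e system with slip conditions,
\[
\Div\mathbb D\vc w=\vc g\ \text{ in }\Omega,\qquad\vc w\cdot\vn=0,\quad(\mathbb D\vc w)\vn\parallel\vn\ \text{ on }\partial\Omega.
\]
By Korn's inequality and the Lax--Milgram lemma, it has a solution, unique up to the fields $\A x$. Elliptic regularity \cite{ADN} gives $\|\mathbb D\vc w\|_{W^{k+1,2}}\le c_k\|\vc g\|_{W^{k,2}}$ for all $k$. In particular, $|\mathbb D\vc w|\le C\intO h$. We take $\T=\T'+\mathbb D\vc w+C\big(\intO h\big)\I$.
\end{proof}

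\begin{thebibliography}{99}

\bibitem{ADN} Agmon, S., Douglis, A., Nirenberg, L.: Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \textit{Comm. Pure Appl. Math.} \textbf{17}, 35--92, 1964

\bibitem{BM} Boutros, D.W., Markfelder, S.: Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data. arXiv:2606.14308, 2026

\bibitem{BFH} Breit, D., Feireisl, E., Hofmanov\'a, M.: Dissipative solutions and semiflow selection for the complete Euler system. arXiv:1904.00622, 2019

\bibitem{Bre} Brenier, Y.: The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem. arXiv:1706.04180, 2017

\bibitem{BF} B\v rezina, J., Feireisl, E.: Measure-valued solutions to the complete Euler system. \textit{J. Math. Soc. Japan} \textbf{70}, 1227--1245, 2018

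\bibitem{CVY} Chen, R.M., Vasseur, A.F., Yu, C.: Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics. arXiv:2103.04905, 2021

\bibitem{CF} Chiodaroli, E., Feireisl, E.: Glimm's method and density of wild data for the Euler system of gas dynamics. arXiv:2304.14716, 2023

\bibitem{Daf} Dafermos, C.M.: The second law of thermodynamics and stability. \textit{Arch. Ration. Mech. Anal.} \textbf{70}, 167--179, 1979

\bibitem{DS} De Lellis, C., Sz\'ekelyhidi Jr., L.: On admissibility criteria for weak solutions of the Euler equations. \textit{Arch. Ration. Mech. Anal.} \textbf{195}, 225--260, 2010

\bibitem{DW} Demmel, J., Wiedemann, E.: Global existence of admissible weak solutions for the incompressible Euler equations. arXiv:2612.15427, 2026

\bibitem{FKM} Feireisl, E., Klingenberg, C., Markfelder, S.: On the density of ``wild'' initial data for the compressible Euler system. arXiv:1812.11802, 2018

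\bibitem{FLY} Feireisl, E., Luk\'a\v cov\'a-Medvid'ov\'a, M., Yu, C.: Oscillatory approximations and maximum entropy principle for the Euler system of gas dynamics. arXiv:2505.02070, 2025

\bibitem{GK} Gebhard, B., Kolumb\'an, J.J.: On bounded two-dimensional globally dissipative Euler flows. \textit{SIAM J. Math. Anal.} \textbf{54}, 2022

\bibitem{Lin} Lindberg, S.: On the integrability properties of Leray--Hopf solutions of the Navier--Stokes equations on $\mathbb R^3$. arXiv:2412.13066, 2024

\bibitem{Maj} Majda, A.: \textit{Compressible fluid flow and systems of conservation laws in several space variables.} Springer, New York, 1984

\bibitem{Mar} Markfelder, S.: A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. \textit{Nonlinearity} \textbf{37}, 115022, 2024

\bibitem{MP} Munk, M., Prim, R.: On the multiplicity of steady gas flows having the same streamline pattern. \textit{Proc. Nat. Acad. Sci. USA} \textbf{33}, 137--141, 1947

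\bibitem{Rai} Rai\c t\u a, B.: Potentials for $\mathcal A$-quasiconvexity. \textit{Calc. Var. Partial Differential Equations} \textbf{58}, 105, 2019

\bibitem{dR} de Rham, G.: \textit{Differentiable manifolds.} Springer, Berlin, 1984

\bibitem{SW} Sz\'ekelyhidi Jr., L., Wiedemann, E.: Young measures generated by ideal incompressible fluid flows. \textit{Arch. Ration. Mech. Anal.} \textbf{206}, 333--366, 2012

\bibitem{Vor} Vorotnikov, D.: Partial differential equations with quadratic nonlinearities viewed as matrix-valued optimal ballistic transport problems. arXiv:1905.06059, 2019

\end{thebibliography}

\end{document}
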